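\documentclass[12pt]{amsproc}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ds}{\mathbf{Vect^P_{ds}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Greedy matchings and the $W_1$ isometry theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bubenik, Scott, and Stanley that the path metric on one-parameter persistence modules equals the $1$-Wasserstein distance. An exchange argument shows that one greedy matching of two finite barcodes bounds the rank of every morphism at every parameter value. The theorem follows by compactness and integration. The proof does not need finite total persistence. We also determine the correction term that appears for uncountable barcodes.
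\end{abstract}

\maketitle

\section{Introduction}

There are two natural $L^1$ distances between persistence modules that decompose into interval modules. The \emph{$1$-Wasserstein distance} matches the bars of the two modules and adds up the distances between partners. The \emph{path metric} $d=d_{\mu\circ\dim}$ joins the modules by a zigzag of morphisms and integrates the dimensions of the kernels and cokernels against a measure $\mu$ (Section~\ref{sec:distances}). The $W_1$ isometry theorem of Bubenik, Scott, and Stanley~\cite[Theorems 1.5 and 6.17]{BSS} says that these distances agree.

We prove it in the following form, for modules indexed by any totally ordered set with a measure for which intervals are measurable.

\begin{theorem}[Theorem~\ref{thm:isometry}]
Let $M$ and $N$ be direct sums of interval modules, with $M$ finite-dimensional almost everywhere. Then $W_1(d)(M,N)\leq d(M,N)$, and equality holds if the two barcodes are countable.
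\end{theorem}

In~\cite{BSS} the indexing set is a subset of $\R$, and both modules have \emph{finite total persistence}, meaning that their dimension functions are integrable.

The idea of the proof is as follows. If a morphism has rank $r$ at $t$, then a nonzero term of an $r\times r$ minor pairs off $r$ bars of the domain with $r$ bars of the codomain, all containing $t$. By naturality, both ends of each bar move weakly to the left. This matching depends on $t$. However, among all leftward matchings a greedy one is best for every $t$ at once (Lemma~\ref{lem:greedy}). This lets us compare zigzags with matchings pointwise, before any measure is chosen.

Countability is not among the hypotheses stated in~\cite{BSS}, but the proof there writes each module as a countable direct sum, and some such assumption is necessary (Example~\ref{ex:dust}). The next result covers every pair of modules allowed in~\cite{BSS}, and shows exactly when the two distances agree.

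\begin{theorem}[Theorem~\ref{thm:uncountable}]
Suppose that $\mu$ is complete and that intervals of measure zero have at most one point. If $M$ and $N$ are direct sums of interval modules with finite total persistence, then
\[
 d(M,N)=W_1(d)(M,N)+\int\abs{z_M-z_N}\,d\mu,
\]
where $z_M(t)$ counts the bars of $M$ that contain $t$ and have measure zero.
\end{theorem}

\subsubsection*{Related work}

The proof in~\cite{BSS} truncates each module in a zigzag to finitely many bars and factors each truncated morphism through its image. It then applies two matrix reductions, one for monomorphisms and one for epimorphisms, and estimates the truncation errors. Skraba and Turner~\cite{ST} prove an isometry theorem for an algebraic $p$-Wasserstein distance by interpolating along monomorphisms and epimorphisms; see also Agerberg et al.~\cite{AGRS}.

The closest earlier work is the induced matching of Bauer and Lesnick~\cite{BL}. For a morphism of pointwise finite-dimensional modules, the overlaps of their matched pairs are the bars of the image. So the inequality \eqref{eq:rank} below, for a matching that depends on the morphism, is a consequence of their work. Giunti et al.~\cite[Section 4.2]{GNOW} note that for finitely encoded modules the results of~\cite{BL} give a simpler proof of the theorem of Skraba and Turner. That route requires an interval decomposition of the image, a structure theorem for submodules, and its dual for quotients. The contribution here is to replace all three by one exchange argument about intervals. We never form an image module or change a basis, and monomorphisms and epimorphisms play no special role.

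For the bottleneck distance, Bjerkevik~\cite{Bjerkevik} obtains matchings from matrix ranks and Hall's theorem, and Moy~\cite{Moy} reads them from the pivots of a reduced matrix. Our combinatorial tools are classical. Extracting a matching from a determinant goes back to Frobenius and K\H{o}nig; see~\cite{Edmonds}. The greedy rule is the familiar one for dominance matchings of points in the plane (compare~\cite{KLM}), and the exchange is of the kind used by Hoffman~\cite{Hoffman} and Glover~\cite{Glover}. Passing to infinite matchings by Tychonoff's theorem follows Halmos and Vaughan~\cite{HV}. The easy inequality is proved as in~\cite{BSS}, by summing zigzags between interval modules.

\subsubsection*{Outline of the paper}

Section~\ref{sec:background} fixes definitions. Section~\ref{sec:greedy} treats finite barcodes, and Section~\ref{sec:isometry} deduces the isometry theorem. Section~\ref{sec:uncountable} is a supplement on uncountable barcodes.

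\section{Background}\label{sec:background}

In this section we define the two distances and the pointwise counts behind them.

\subsection{Persistence modules}

Fix a field $K$, a totally ordered set $P$, and a measure $\mu$ on $P$ for which all intervals (convex subsets) are measurable. The main examples are $\R$ with Lebesgue measure and $\Z$ with counting measure. A \emph{persistence module} is a functor from $P$ to $K$-vector spaces. An interval $I$ also denotes the module that is $K$ on $I$, with identity maps, and zero elsewhere. Thus $\varnothing$ is the zero module.

Let $\ds$ be the full subcategory of modules isomorphic to direct sums of interval modules. Throughout,
\[
 M=\bigoplus_{a\in A}I_a \qquad\text{and}\qquad N=\bigoplus_{b\in B}J_b,
\]
where the \emph{bars} $I_a$ and $J_b$ are nonempty intervals. The sets $A_t=\{a : t\in I_a\}$ and $B_t=\{b : t\in J_b\}$ index bases of $M(t)$ and $N(t)$.

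\subsection{Matchings}

A \emph{matching} is a subset $\sigma\subseteq A\times B$ in which each element of $A$ and each element of $B$ occurs at most once. Let $\bar\sigma$ be the family consisting of $(I_a,J_b)$ for each $(a,b)\in\sigma$, together with $(I_a,\varnothing)$ for each unmatched $a$ and $(\varnothing,J_b)$ for each unmatched $b$. Writing $\sd$ for symmetric difference, put
\[
 \cost(\sigma)=\sum_{(I,J)\in\bar\sigma}\mu(I\sd J),\qquad
 c_\sigma=\sum_{(I,J)\in\bar\sigma}\one_{I\sd J},\qquad
 n_\sigma=\sum_{(a,b)\in\sigma}\one_{I_a\cap J_b}.
\]
If $A_t$ and $B_t$ are finite, then
\begin{equation}\label{eq:c-sigma}
 c_\sigma(t)=\abs{A_t}+\abs{B_t}-2n_\sigma(t).
\end{equation}

\subsection{The path metric and the Wasserstein distance}\label{sec:distances}

For $f:M\to N$, put $c_f(t)=\dim\ker f_t+\dim\coker f_t$. If $A_t$ and $B_t$ are finite, then rank--nullity gives
\begin{equation}\label{eq:c-f}
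 c_f(t)=\abs{A_t}+\abs{B_t}-2\rank f_t.
\end{equation}
A \emph{zigzag} $\gamma$ from $M$ to $N$ is a chain of morphisms $f_1,\dots,f_m$ in $\ds$ joining $M$ to $N$, each pointing in either direction. Put $c_\gamma=\sum_i c_{f_i}$. Call $\gamma$ \emph{integrable} if all the functions $\dim\ker f_i$ and $\dim\coker f_i$ are integrable. Define
\begin{gather*}
 d(M,N)=\inf_\gamma\int_P c_\gamma\,d\mu,\\
 W_1(d)(M,N)=\inf_\sigma\sum_{(I,J)\in\bar\sigma}d(I,J),\qquad
 W(M,N)=\inf_\sigma\cost(\sigma),
\end{gather*}
where $\gamma$ runs over integrable zigzags, $\sigma$ runs over matchings, and $\inf\varnothing=\infty$. We will see that $W_1(d)=W$.

The definition of $W_1(d)$ in~\cite{BSS} allows all decompositions into summands with local endomorphism rings. It agrees with the one above by the Krull--Remak--Schmidt--Azumaya theorem~\cite[Section 5.1]{Popescu}: any two such decompositions of a module have the same summands, up to isomorphism and reindexing.

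\section{Greedy matchings}\label{sec:greedy}

In this section $P$ is finite and every module has finitely many bars.

For nonempty intervals, write $J\leq I$ if $\min J\leq\min I$ and $\max J\leq\max I$. In that case
\begin{equation}\label{eq:overlap}
 I\cap J=\{t\in P:\min I\leq t\leq\max J\},
\end{equation}
which may be empty. Call a pair $(a,b)\in A\times B$ \emph{leftward} if $J_b\leq I_a$, and call a matching leftward if all of its pairs are.

\begin{lemma}[Greedy matching lemma]\label{lem:greedy}
There is a leftward matching $\sigma$ such that $n_\tau(t)\leq n_\sigma(t)$ for every leftward matching $\tau$ and every $t\in P$.
\end{lemma}

\begin{proof}
We use induction on $\abs{A}$. If there is no leftward pair, take $\sigma=\varnothing$. Otherwise choose a leftward pair $(a,b)$ with $\min I_a$ as small as possible and, subject to this, $\max J_b$ as large as possible. By \eqref{eq:overlap}, the overlap $I_a\cap J_b$ contains the overlap of every leftward pair that involves $a$ or $b$.

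We claim that any leftward matching can be changed into a leftward matching containing $(a,b)$ without decreasing any value of $n$. If at most one of its pairs involves $a$ or $b$, discard that pair, if any, and insert $(a,b)$. Otherwise it has two such pairs $(a,b')$ and $(a',b)$, and we replace them by $(a,b)$ and $(a',b')$. The pair $(a',b')$ is leftward because
\[
 \min J_{b'}\leq\min I_a\leq\min I_{a'}
 \qquad\text{and}\qquad
 \max J_{b'}\leq\max J_b\leq\max I_{a'}.
\]
A point in one of the old overlaps lies in $I_a\cap J_b$. A point in both lies in all four intervals, and so in both new overlaps. This proves the claim.

It therefore suffices to add $(a,b)$ to the matching that the induction hypothesis provides for $A\setminus\{a\}$ and $B\setminus\{b\}$.
\end{proof}

\begin{proposition}\label{prop:finite}
For every zigzag $\gamma$ from $M$ to $N$ there is a matching $\sigma$ with $c_\sigma\leq c_\gamma$.
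\end{proposition}

\begin{proof}
First consider a single morphism $f:M\to N$, and take $\sigma$ from Lemma~\ref{lem:greedy}. Fix $t$ and view $f_t$ as a $B_t\times A_t$ matrix. Suppose that its $(b,a)$ entry is nonzero. Then the composite
\[
 I_a(\min I_a)\to I_a(t)\to J_b(t)\to J_b(\max J_b)
\]
is nonzero. By naturality it factors through $J_b(\min I_a)$ and also through $I_a(\max J_b)$. So $\min I_a\in J_b$ and $\max J_b\in I_a$, and $(a,b)$ is leftward.

If $f_t$ has rank $r$, then it has a nonzero $r\times r$ minor. A nonzero term in the expansion of this minor gives $r$ nonzero entries in distinct rows and columns, and hence a leftward matching $\tau$ with $n_\tau(t)=r$. Thus
\begin{equation}\label{eq:rank}
 \rank f_t\leq n_\sigma(t)\quad\text{for all } t.
\end{equation}
By \eqref{eq:c-sigma} and \eqref{eq:c-f}, this says that $c_\sigma\leq c_f$.

For a zigzag, compose these matchings, reversing those that come from backward arrows. Reversal does not change $c_\sigma$. For matchings $\sigma\subseteq A\times B$ and $\rho\subseteq B\times C$, exactly $n_\sigma(t)$ elements of $B_t$ have a partner in $A_t$, and exactly $n_\rho(t)$ have a partner in $C_t$. Hence $n_{\rho\circ\sigma}(t)\geq n_\sigma(t)+n_\rho(t)-\abs{B_t}$, and \eqref{eq:c-sigma} gives $c_{\rho\circ\sigma}\leq c_\sigma+c_\rho$.
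\end{proof}

\section{The $W_1$ isometry theorem}\label{sec:isometry}

In this section $P$ and the barcodes are arbitrary. We convert zigzags to matchings and matchings to zigzags, and then integrate.

\begin{proposition}\label{prop:to-matching}
For every zigzag $\gamma$ from $M$ to $N$ there is a matching $\sigma$ such that $c_\sigma(t)\leq c_\gamma(t)$ whenever $\dim M(t)<\infty$.
\end{proposition}

\begin{proof}
We need only consider the set $G$ of points at which both $\dim M$ and $c_\gamma$ are finite. At such a point every module in $\gamma$ is finite-dimensional.

The matchings form a closed subset $X$ of $\{0,1\}^{A\times B}$, so $X$ is compact by Tychonoff's theorem. For $t\in G$, let $X_t=\{\sigma\in X: c_\sigma(t)\leq c_\gamma(t)\}$. By \eqref{eq:c-sigma}, this condition involves only the finitely many coordinates in $A_t\times B_t$, so $X_t$ is closed.

Let $T\subseteq G$ be finite. The restriction to $T$ of each module in $\gamma$ is the direct sum of the intervals $I\cap T$, where $I$ runs over its finitely many bars that meet $T$. Proposition~\ref{prop:finite}, applied to the restricted zigzag, gives an element of $\bigcap_{t\in T}X_t$. By compactness, $\bigcap_{t\in G}X_t$ is nonempty.
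\end{proof}

\begin{proposition}\label{prop:to-zigzag}
For every matching $\sigma$ there is a zigzag $\gamma:M\to L\leftarrow N$ with $c_\gamma=c_\sigma$. Its kernels and cokernels are direct sums of intervals indexed by $\bar\sigma$.
\end{proposition}

\begin{proof}
Let $I^\uparrow$ and $I^\downarrow$ be the up-set and the down-set generated by an interval $I$, so that $I=I^\uparrow\cap I^\downarrow$. For $(I,J)\in\bar\sigma$, consider the possibly empty interval
\[
 H=(I^\uparrow\cup J^\uparrow)\cap I^\downarrow\cap J^\downarrow,
\]
which runs from the earlier left end to the earlier right end. If $s\leq t$ with $s\in I$ and $t\in H$, then $s,t\in I\cap H$. So the identity on $I\cap H$, extended by zero, is a morphism $I\to H$. Its kernel and cokernel are the intervals $I\setminus H$ and $H\setminus I$. The same holds for $J$. Since $I\cap J\subseteq H\subseteq I\cup J$, we have $\one_{I\sd H}+\one_{J\sd H}=\one_{I\sd J}$. Let $\gamma$ be the direct sum of the zigzags $I\to H\leftarrow J$.
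\end{proof}

\begin{theorem}[$W_1$ isometry theorem]\label{thm:isometry}
Let $M,N\in\ds$ with $\dim M<\infty$ almost everywhere. Then
\[
 W_1(d)(M,N)=W(M,N)\leq d(M,N),
\]
and equality holds if $M$ and $N$ have countably many bars.
\end{theorem}

\begin{proof}
Given an integrable zigzag $\gamma$, Proposition~\ref{prop:to-matching} provides $\sigma$ with $c_\sigma\leq c_\gamma$ almost everywhere. Every finite partial sum of $\cost(\sigma)$ is then at most $\int c_\gamma\,d\mu$. Hence $W(M,N)\leq d(M,N)$.

Now let the barcodes be countable, let $\sigma$ have finite cost, and take $\gamma$ from Proposition~\ref{prop:to-zigzag}. The dimensions of its kernels and cokernels are countable sums of indicator functions of intervals, so they are measurable. By monotone convergence, $\int c_\gamma\,d\mu=\int c_\sigma\,d\mu=\cost(\sigma)$. Hence $d(M,N)\leq W(M,N)$.

In particular, $d(I,J)=W(I,J)$ for all intervals $I$ and $J$. This number is $\mu(I\sd J)$, since $\mu(I\sd J)\leq\mu(I)+\mu(J)$. Therefore $W_1(d)=W$.
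\end{proof}

\begin{remark}
The theorem is unchanged if the kernels and cokernels in a zigzag are required to lie in $\ds$, since those in Proposition~\ref{prop:to-zigzag} do. It is also unchanged if zigzags may pass through arbitrary persistence modules. Indeed, Proposition~\ref{prop:to-matching} uses the intermediate modules only through their restrictions to $T$, and a finite-dimensional module over a finite chain is a direct sum of interval modules~\cite{Gabriel}.
\end{remark}

\section{Uncountable barcodes}\label{sec:uncountable}

In this section we account for bars of measure zero. The Wasserstein distance ignores them, but uncountably many of them can affect the path metric.

\begin{example}\label{ex:dust}
Let $P=\R$ with Lebesgue measure, and let $M=\bigoplus_{t\in[0,1]}\{t\}$. Then $\dim M=\one_{[0,1]}$, so $M$ has finite total persistence. The only matching $\sigma$ between $M$ and $0$ is empty, with $\cost(\sigma)=0$ and $c_\sigma=\one_{[0,1]}$. Thus $W_1(d)(M,0)=0$. On the other hand, Proposition~\ref{prop:to-matching} and the morphism $M\to0$ show that $d(M,0)=1$.
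\end{example}

Assume now that $\mu$ is complete and that an interval of measure zero has at most one point. The second condition holds for all the measures in~\cite[Section 6]{BSS}, where an interval containing $s<t$ has measure at least $t-s$. Write $M=M^+\oplus M^0$, where $M^+$ is the sum of the bars of positive measure and $M^0$ is the sum of the null bars. Put $z_M=\dim M^0$.

\begin{theorem}\label{thm:uncountable}
If $M,N\in\ds$ have finite total persistence, then
\[
 d(M,N)=W_1(d)(M,N)+\int_P\abs{z_M-z_N}\,d\mu.
\]
In particular, $d(M,N)=W_1(d)(M,N)$ if and only if $z_M=z_N$ almost everywhere.
\end{theorem}

\begin{proof}
The measures of the bars of $M$ sum to at most $\int\dim M\,d\mu<\infty$. So $M^+$ has countably many bars, and $z_M$, which equals $\dim M-\dim M^+$ almost everywhere, is integrable. The same holds for $N$. By Theorem~\ref{thm:isometry}, $W_1(d)(M,N)=W(M,N)$, and the empty matching shows that this is finite.

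$(\geq)$ Given an integrable zigzag $\gamma$, take $\sigma$ from Proposition~\ref{prop:to-matching}. Let $\Lambda$ be the countable family of pairs in $\bar\sigma$ that have a member of positive measure. The null bars occurring in $\Lambda$ cover a null set. So for almost every $t$, the pairs outside $\Lambda$ include exactly $z_M(t)$ bars of $M$ and $z_N(t)$ bars of $N$ that contain $t$. Hence, almost everywhere,
\[
 c_\gamma\geq c_\sigma\geq\sum_{(I,J)\in\Lambda}\one_{I\sd J}+\abs{z_M-z_N}.
\]
The sum over $\Lambda$ has integral $\cost(\sigma)\geq W(M,N)$.

$(\leq)$ Deleting null bars does not change the cost of a matching, so Theorem~\ref{thm:isometry} gives $d(M^+,N^+)=W(M^+,N^+)\leq W(M,N)$. Adding the identity of $M^0$ to each morphism of a zigzag, we obtain $d(M,N^+\oplus M^0)\leq W(M,N)$. The bars of $M^0$ and $N^0$ are single points, so every family of linear maps $g_t:M^0(t)\to N^0(t)$ is a morphism. Choose each $g_t$ to be injective or surjective. Then $1_{N^+}\oplus g$ shows that $d(N^+\oplus M^0,N)\leq\int\abs{z_M-z_N}\,d\mu$. Concatenating zigzags completes the proof.
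\end{proof}

\end{document}
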